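\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{\bf Fuchsian potentials for Willmore surfaces and harmonic maps from compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
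\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine how mild the poles of an invariant potential can be made in the loop group method. Every compact Willmore surface in a sphere is generated by a potential with only simple poles, and this potential can be chosen to descend to the quotient by any given finite group of symmetries preserving the orientations of the surface and the sphere. The same holds for harmonic maps into all semisimple symmetric spaces with connected isotropy group, except those with a factor of type $SU(2m+1)/SO(2m+1)$. For these, double poles suffice. We show that for $SU(2m+1)/SO(2m+1)$ double poles are needed on every compact Riemann surface.

\section{Introduction}

The loop group method of \cite{DPW} encodes a harmonic map from a Riemann surface into a symmetric space by a holomorphic or meromorphic one-form, the potential. When the surface has topology, one wants a potential that lives on the surface itself and not only on its universal cover. For open surfaces there is a holomorphic one, see \cite{DH} and \cite[Theorem 2.19]{DW3}. For compact surfaces, Dorfmeister and Wang \cite{DW2} proved that there is a meromorphic one when the target is $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$, the target of the conformal Gauss map of a Willmore surface. Their theorem gives no information on the orders or positions of the poles. In \cite{DW3} they record the case of other targets as open.

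The potentials used to construct compact surfaces of higher genus are much more special. They are \emph{Fuchsian}, that is, they have only simple poles, and they are defined on the quotient of the surface by a group of symmetries. Such potentials have been found for particular minimal and CMC surfaces: for Lawson surfaces by Heller, Heller and Traizet \cite{HHT} and by Heller and Heller \cite{HH}, for surfaces built from quadrilaterals by Bobenko, Heller and Schmitt \cite{BHS}, and for a class of symmetric CMC surfaces and small values of the loop parameter by Manca \cite{Ma}. All these arguments use a quotient which is a sphere with four marked points. The question is whether simple poles can always be achieved, on the whole disc of the loop parameter.

We answer this question. The answer is yes for Willmore surfaces, and more generally for all symmetric spaces with connected isotropy group and no factor of type $SU(2m+1)/SO(2m+1)$. No symmetry is assumed, but any given discrete group of holomorphic symmetries induced by the connected group $G$ can be respected. Apart from fixed points of symmetries, all poles can be placed in an arbitrarily small disc. For the exceptional family the answer is no, and the optimal pole order is two.

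Section 2 fixes the notation. Section 3 contains the main theorem, its consequences, and the counterexample. Section 4 contains the analytic part of the proof. Instead of trivializing a bundle first and then studying the poles, we connect two local trivializations across a thin annulus by means of many simple poles, up to a small error which is removed afterwards. Section 5 completes the proof with the help of root systems.

Several ingredients are known. The local changes of a bundle that we use are Hecke modifications, see for example \cite{Wo}. The factors $t^\mu$ below resemble the simple factors of Uhlenbeck \cite{Uh}, with the surface coordinate in place of the loop parameter. For CMC surfaces, the local form of a potential at a fixed point appears in \cite{BHS,Ma}. The trivialization of families of bundles away from a divisor has an algebraic counterpart in \cite{DS}. The last step of Section 4 is Kuranishi's method.

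\section{Notation and basic results}

\subsection{Loop groups}

Let $G$ be a connected real semisimple Lie group with an involution $\sigma$, and let $K$ be the identity component of the fixed group. We write $\fg=\fk\oplus\fp$ for the \emph{complexified} Cartan decomposition. We assume that $\fk$ contains no nonzero ideal of $\fg$, so that $[\fk,\fp]=\fp$ and $[\fp,\fp]=\fk$.

Potentials take values in the Lie algebra, so we replace $G$ by its adjoint group and let $G^\C$ be the adjoint group of $\fg$. The one exception is the Willmore case, where we keep $G=SO^+(1,n+3)$ and $G^\C=SO(n+4,\C)$. The connected subgroup with Lie algebra $\fk$ is $K^\C$.

Fix any $\rho>1$. Let $\HH$ be the Banach Lie group of continuous maps $h:\{|\lambda|\le\rho\}\to G^\C$ which are holomorphic in the interior and satisfy $h(-\lambda)=\sigma h(\lambda)$ and $h(0)\in K^\C$. It is a subgroup of the usual positive loop group $\Lambda^+G^\C_\sigma$, and it retracts onto $K^\C$. Let $\mathcal N$ be the kernel of $h\mapsto h(0)$. If $\mathcal A$ denotes the algebra of even functions in the disc algebra, the Lie algebra of $\HH$ is
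\begin{equation}\label{eq:h}
\fh=\fk\oplus\lambda\mathcal A\fp\oplus\lambda^2\mathcal A\fk .
\end{equation}
Potentials take values in the $\HH$-module $\fm=\lambda^{-1}\fp\oplus\fh$. We write $\xi.h=h^{-1}\xi h+h^{-1}dh$.

We use Bungart's version of the Oka principle \cite{Bu}: \emph{a topologically trivial holomorphic principal bundle over a Stein manifold, with a complex Banach Lie group as structure group, is holomorphically trivial.} For a connected group, this applies to every bundle over an open Riemann surface.

\subsection{Harmonic maps and invariant potentials}

Let $\tilde M$ be a simply connected Riemann surface. Let $\Gamma$ be a group of holomorphic automorphisms acting properly discontinuously, with compact quotient $M=\tilde M/\Gamma$. Fixed points are allowed. Let $f:\tilde M\to G/K$ be harmonic, and assume
\begin{equation}\label{eq:equiv}
f\circ\gamma=R_\gamma f\quad(\gamma\in\Gamma),\qquad R:\Gamma\to G\ \hbox{ a homomorphism}.
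\end{equation}
A harmonic map defined on a compact surface $M$ is the case $\Gamma=\pi_1(M)$, $R=e$.

For a local frame $F$ of $f$ put $\alpha=F^{-1}dF$. Then $\alpha_\lambda=\lambda^{-1}\alpha'_\fp+\alpha_\fk+\lambda\alpha''_\fp$ is flat for all $\lambda\in\C^*$ \cite{DPW}. Consider the principal bundle $P=f^*G\times_K\HH$, on which $\Gamma$ acts through $R$. A local section is given by $s=(F,h)$, and the form $\xi_s=\alpha_\lambda.h$ depends only on $s$.

Call $s$ holomorphic if $\xi_s$ has no $(0,1)$-part. Then $\xi_s$ is holomorphic, by flatness. Such sections exist locally (see \cite{DPW} or Lemma \ref{lem:fixed}) and make $P$ a holomorphic bundle. A meromorphic section is locally of the form $s_0h$, with $s_0$ holomorphic and $h$ meromorphic as a map into the Banach algebra of matrix functions of $\lambda$.

\begin{definition}\label{def:pot}
An \emph{invariant potential} of $f$ is a form $\eta=\xi_s$, where $s$ is a $\Gamma$-invariant meromorphic section of $P$. It is \emph{Fuchsian} if all its poles are simple.
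\end{definition}

This is the notion of \cite[Section 6]{DW2}. Indeed, let $F_\lambda$ be the extended frame, $dF_\lambda=F_\lambda\alpha_\lambda$, with monodromy $\chi(\gamma)\in\Lambda G_\sigma$. Then $C=F_\lambda h$ is meromorphic on $\tilde M$ and
\[
dC=C\eta,\qquad \gamma^*C=\chi(\gamma)C,\qquad\gamma^*\eta=\eta .
\]
The Iwasawa decomposition of $C$ returns $F_\lambda$, so $\eta$ generates $f$ and its associated family. The poles of $\eta$ are apparent singularities, their positions do not depend on $\lambda$, and $\lambda\eta$ is holomorphic for $|\lambda|<\rho$.

\subsection{Cocharacters}

We identify a cocharacter $t\mapsto t^\mu$ of $K^\C$ with its derivative $\mu\in\fk$. The subscript $[j]$ denotes the eigenspace of $\ad\mu$ for the eigenvalue $j$, or the component in that eigenspace. We call $\mu$ \emph{small} if its eigenvalues on $\fg$ lie in $[-2,2]$, and \emph{minuscule} if they lie in $[-1,1]$. We call $\mu$ \emph{adapted} to $\Phi\in\fp$ if it is small and $\Phi_{[2]}=\Phi_{[-2]}=0$.

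\begin{lemma}\label{lem:local}
Let $\xi=\zeta\,dz$ be a holomorphic $\fm$-valued form near $p$, let $t$ be holomorphic with a simple zero at $p$, and let $\mu$ be small. Then $\xi.t^\mu$ has at most a double pole at $p$. If $Y$ is holomorphic with values in $\fh_{[2]}$ and $t'(p)Y(p)=-\zeta_{[2]}(p)$, then $\xi.(e^{tY}t^\mu)$ has at most a simple pole.
\end{lemma}

\begin{proof}
We have $\xi.t^\mu=\sum_jt^{-j}\zeta_{[j]}dz+\mu\,dt/t$. The gauge $e^{tY}$ changes $\zeta(p)$ into $\zeta(p)+t'(p)Y(p)$, whose $[2]$-component is zero.
\end{proof}

If $\zeta=\lambda^{-1}\Phi+\cdots$, then such a $Y$ exists precisely when $\Phi(p)_{[2]}=0$.

Let $T$ be a maximal torus of $K^\C$ and $X_*(T)$ its lattice of cocharacters. The nonzero weights of $T$ on $\fg$ form a root system $\Sigma$, possibly non-reduced. If $G^\C$ is adjoint, $X_*(T)$ is the coweight lattice of $\Sigma$. In particular it contains the coroots of $\Sigma$, and the latter also holds in the Willmore case.

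For an irreducible pair $(\fg,\fk)$ the system $\Sigma$ is as follows \cite[Chapter X]{He}.
\begin{itemize}
\item If $\sigma$ is inner, it is the root system of $\fg$.
\item If $\fg=\fs\oplus\fs$ with $\fk$ the diagonal, it is the root system of $\fs$.
\item For outer involutions of $A_{2m-1}$, $D_{m+1}$, $E_6$, $A_{2m}$ it is $C_m$, $B_m$, $F_4$, $BC_m$ respectively. For $E_6$ the long roots have multiplicity one.
\end{itemize}
The only pair of type $BC_m$ is $(\mathfrak{sl}_{2m+1},\mathfrak{so}_{2m+1})$, $m\geq1$. We call it \emph{exceptional}.

\section{Invariant potentials with simple poles}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Let $f:\tilde M\to G/K$ be a harmonic map satisfying \eqref{eq:equiv}, and let $U$ be a nonempty open subset of the compact surface $M=\tilde M/\Gamma$.

(1) If $(\fg,\fk)$ has no exceptional factor, then $f$ has a Fuchsian invariant potential.

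(2) In all cases $f$ has an invariant potential with poles of order at most two.

\noindent In both statements the potential descends to $M$, and its poles lie in $U$ or at branch points of $\tilde M\to M$.
\end{theorem}

The proof is given in Sections 4 and 5. There we also obtain the following more precise form for Willmore surfaces.

\begin{corollary}\label{cor:willmore}
Let $y:M_0\to S^{n+2}$ be a Willmore immersion of a compact Riemann surface. Let $\Gamma_0$ be a finite, possibly trivial, group of holomorphic automorphisms of $M_0$ with $y\circ\gamma=R_\gamma y$ for a homomorphism $R:\Gamma_0\to SO^+(1,n+3)$. Then $y$ is generated by a Fuchsian potential $\eta$ on $M_0/\Gamma_0$, whose frame $C$ is meromorphic on $\tilde M_0$ with values in loops in $SO(n+4,\C)$.

The poles which are not fixed points of elements of $\Gamma_0\setminus\{e\}$ can be confined to any given open subset of $M_0/\Gamma_0$. At each of them $C$ has a simple pole, and the residue of $\eta$ is diagonalizable with eigenvalues $1,-1,0,\dots,0$ for every $\lambda$.
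\end{corollary}

\begin{remark}
For genus $g\ge2$ the poles cannot be avoided. If $\eta$ were holomorphic on $M_0$, then $s$ would be holomorphic. At $\lambda=0$ it would trivialize the complexified mean curvature sphere bundle $V$. For the canonical lift $Y$ of $y$, the $V$-component of $Y_{\bar z\bar z}$ is a multiple of $Y$ (see \cite{DW1}). So $Y$ and $Y_{\bar z}$ span a holomorphic subbundle of $V$. Its degree is that of $T^{0,1}M_0$, namely $2g-2>0$, which is impossible in a trivial bundle.
\end{remark}

\subsection{The exceptional spaces}

\begin{theorem}\label{thm:counter}
For every compact Riemann surface $M$ and every $m\geq1$ there is a harmonic map $M\to SU(2m+1)/SO(2m+1)$ without a Fuchsian invariant potential.
\end{theorem}

\begin{proof}
Let $g$ be the genus. Choose a square root $\kappa$ of the canonical bundle with $H^0(M,\kappa)=0$. It exists because the theta constants with half-integer characteristics do not all vanish \cite[Chapter II]{Mu}; for $g=0$ take $\mathcal O(-1)$.

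Fix $p\in M$. The space $H^0(M,\kappa(\ell p))$ has dimension $\ell$. For $\psi$ in this space, $\psi^2$ has no residue, and its periods are $2g$ quadratic forms in $\psi$. For $\ell>2g$ they have a common zero $\psi\neq0$. Then $\psi^2=d\varphi$ for a meromorphic function $\varphi$ whose only pole is $p$, say of order $d$.

Let $f$ be the composition of $\varphi$ with the totally geodesic embedding
\[
S^2=SU(2)/SO(2)\to SU(2m+1)/SO(2m+1).
\]
It is harmonic. Here $K^\C=SO(2m+1,\C)$, also in the adjoint group, and $\fp$ consists of the trace-free symmetric matrices. The $(1,0)$-tangent space of $S^2$ at the base point is spanned by $ee^t$, where $e=(1,i,0,\dots,0)^t$, for a suitable orientation.

Let $E$ be the holomorphic vector bundle associated with $P$ through $h\mapsto h(0)$ and the standard representation. The vector $e$ defines a line subbundle $N\subset E$ with $N^2=\varphi^*TS^2$ and $N\cong\varphi^*\mathcal O(1)=\mathcal O(dp)$. The form $\alpha'_\fp$, viewed as a section of $\kappa^2\otimes N^2$, is $d\varphi=\psi^2$. Hence $\alpha_\fp'=v\otimes v$ for a nonzero $v\in H^0(M,\kappa\otimes E)$.

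Let $\eta=\xi_s$ be an invariant potential. At $\lambda=0$ the section $s$ is a meromorphic frame of $E$ over $M$. The components $v_i$ of $v$ in this frame are meromorphic sections of $\kappa$, and the coefficient of $\lambda^{-1}$ in $\eta$ is the matrix $(v_iv_j)$. If $\eta$ is Fuchsian, each $v_i^2$ has at most simple poles, so $v_i$ is holomorphic. Thus all $v_i$ vanish, a contradiction.
\end{proof}

Combining the two theorems, we obtain

\begin{corollary}
Let $M$ be a compact Riemann surface and $G/K$ a compact simply connected Riemannian symmetric space. Every harmonic map $M\to G/K$ has a Fuchsian invariant potential if and only if $G/K$ has no factor $SU(2m+1)/SO(2m+1)$.
\end{corollary}

\begin{remark}
Our proof gives no bound for the number of poles, and this number may depend on $\rho$. In particular it does not recover the four-pole normal forms of \cite{BHS,HH,HHT}. Theorem \ref{thm:counter} concerns potentials as in Definition \ref{def:pot}; it says nothing about frames which are branched at the poles.
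\end{remark}

\section{Existence of Fuchsian potentials}

\subsection{Passing to the quotient}

By a \emph{pair} we mean a holomorphic principal $\HH$-bundle together with a meromorphic $\fm$-valued one-form $\xi_s$ for each local holomorphic section $s$, such that $\xi_{sh}=\xi_s.h$. The poles of $\xi_s$ and their orders do not depend on $s$.

We will use the function $\vartheta(x)=x/(e^x-1)$. For an $\fh$-valued $(0,1)$-form $A$ and small $w$, the formula for the derivative of the exponential map gives
\begin{equation}\label{eq:dbar}
e^{-w}Ae^w+e^{-w}\db e^w=0\quad\Longleftrightarrow\quad\db w=-\vartheta(\ad w)A .
\end{equation}

\begin{lemma}\label{lem:fixed}
Near each point $p\in\tilde M$ there is a meromorphic section $s$ of $P$, invariant under the stabilizer of $p$ and holomorphic away from $p$, such that $\xi_s$ has at most a simple pole at $p$. If the stabilizer is trivial, $s$ can be taken holomorphic.
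\end{lemma}

\begin{proof}
Choose a coordinate in which the stabilizer is generated by $\gamma(z)=\omega z$, $\omega=e^{2\pi i/q}$. Let $f(p)=F_0K$. Then $\tau=F_0^{-1}R_\gamma F_0\in K$ and $\tau^q=e$. Near $p$ there is a unique frame $F=F_0\exp Z$ with $Z$ small, real and $\fp$-valued. By uniqueness $F(\omega z)=R_\gamma F(z)\tau^{-1}$, so $\gamma^*\alpha_\lambda=\Ad(\tau)\alpha_\lambda$.

Let $A$ be the $(0,1)$-part of $\alpha_\lambda$, and let $\mathcal C$ be the Cauchy transform on a small disc about $p$. The equation $w=-\mathcal C(\vartheta(\ad w)A)$ has a unique small solution, by the contraction principle. Uniqueness gives $w(\omega z)=\Ad(\tau)w(z)$. By \eqref{eq:dbar} the section $s_0=(F,e^w)$ is holomorphic, and $\xi=\xi_{s_0}$ satisfies $\gamma^*\xi=\Ad(\tau)\xi$. For $q=1$ we are done.

Choose $T$ containing $\tau$, and write $\tau=\exp(2\pi iH)$ with $H\in\frac1qX_*(T)$ of minimal length. Then $|\beta(H)|\leq1$ for all $\beta\in\Sigma$, because $\beta(H)>1$ would make $H-\beta^\vee$ shorter. So $\nu=qH$ is a cocharacter with $\omega^\nu=\tau$ and with eigenvalues in $[-q,q]$.

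The section $s=s_0z^\nu$ is invariant. Decompose $\xi=\sum_ja_j(z)\,dz/z$ according to the eigenvalues $j$ of $\ad\nu$. Then $a_j(0)=0$ and $a_j(\omega z)=\omega^ja_j(z)$. Hence $a_j=O(z^j)$ for $j\le q$. Therefore $\xi_s=(\nu+\sum_jz^{-j}a_j)\,dz/z$ has at most a simple pole.
\end{proof}

Away from the branch points, $P/\Gamma$ is a pair on $M$ without poles. We extend it over the branch points by declaring the sections of Lemma \ref{lem:fixed} to be holomorphic. The extended pair has at most simple poles there, since $d(z^q)/z^q=q\,dz/z$. Its meromorphic sections pull back to invariant meromorphic sections of $P$.

From now on we work with a pair on $M$, again denoted by $P$. We shrink $U$ so that it contains no pole of the pair.

\subsection{The claim}

For a connected normal algebraic subgroup $L\subset K^\C$ with Lie algebra $\fl$, put $\HH_L=\{h\in\HH:h(0)\in L\}$. Its Lie algebra is denoted by $\fh_L$.

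\medskip
\noindent{\em Claim: Assume that $[\fl,\fp]=\fp$ and that

(A) $P$ has a holomorphic reduction to $\HH_L$ which is topologically trivial;

(B) for every $\Phi\in\fp$, the cocharacters of $L$ adapted to $\Phi$ span $\fl$.

\noindent Then $P$ has a meromorphic section $s$, holomorphic outside $U$, such that $\xi_s$ has only simple poles in $U$. If instead of (B) we only assume that the small cocharacters of $L$ span $\fl$, the same holds with poles of order at most two.}

\medskip
\noindent{\bf Outline of the proof.} All sections below are sections of the reduction in (A).

{\bf Step 1:} Describe $P$ by a transition function on an annulus, and factor it into conjugates of adapted cocharacters.

{\bf Step 2:} Connect each factor to the identity across a thin annulus, using simple poles and making only a small $\db$-error.

{\bf Step 3:} Remove the error.

We prove the first assertion. For the second, replace ``adapted'' by ``small'' everywhere and put $Y_\pm=0$ in Step 2.

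\subsection{Proof of Step 1}

Let $s_0$ be a holomorphic section over a coordinate disc $\Delta\subset U$, and write $\xi=\xi_{s_0}=(\lambda^{-1}\Phi(z)+\cdots)dz$. Put $d=\dim\fl$.

Up to conjugation $L$ has finitely many small cocharacters. For each $d$-tuple $\mu_1,\dots,\mu_d$ of representatives, consider the complex space of all $(z,k_1,\dots,k_d)\in\Delta\times L^d$ for which the $\Ad(k_j)\mu_j$ are adapted to $\Phi(z)$ and form a basis of $\fl$. By (B) the projections of these spaces cover $\Delta$. There are only countably many irreducible components, so on one of them the projection is not constant. At a general smooth point it then has a local section. After replacing $\Delta$ by a smaller disc, we thus have holomorphic maps $k_j:\Delta\to L$ such that
\[
\nu_j(z)=\Ad(k_j(z))\mu_j,\qquad j=1,\dots,d,
\]
is a basis of $\fl$ adapted to $\Phi(z)$ for every $z$.

For each $j$ choose bases of the eigenspaces of $\ad\mu_j$ in $\fp$ with nonzero eigenvalue, and apply $\Ad(k_j)$ to them. This gives a finite set $\mathcal X$ of holomorphic maps $\Delta\to\fp$. At each point they span $[\fl,\fp]=\fp$, and their brackets span $\fk$. Shrinking $\Delta$ again, we may assume that some of them form a basis of $\fp$, and some of their brackets form a basis of $\fk$, at every point. We normalize the coordinate so that $\Delta=\{|z|<2\}$.

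By Bungart's theorem there is a holomorphic section $s_\infty$ over $M\setminus\{z=0\}$. Write $s_\infty=s_0\Theta$. The homotopy class of $\Theta$ on $|z|=1$ is the topological type of the bundle, so it is trivial by (A). Hence on this circle $\Theta$ is a product of exponentials of continuous $\fh_L$-valued maps. Approximate these maps by Laurent polynomials. The remaining factor is holomorphic and close to $e$ near the circle, so it is an exponential as well.

Consequently there is an annulus $\A=\{1-\varepsilon\le|z|\le1+\varepsilon\}\subset\Delta$ such that $\Theta$ lies in the identity component of the Banach Lie group $\mathcal G$ of continuous maps $\A\to\HH_L$ which are holomorphic in the interior.

Call $\psi\in\mathcal G$ \emph{elementary} if
\[
\psi=a\,u^{\mu_j}a^{-1},\qquad a=bk_j,
\]
where $b\in\mathcal G$ takes values in $\mathcal N$, and $u:\A\to\C^*$ is continuous and holomorphic in the interior. We call $(b,u)$ the \emph{data} of $\psi$. Inverses of elementary maps are elementary, and so are their conjugates by $\mathcal N$-valued elements of $\mathcal G$.

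\begin{lemma}\label{lem:factor}
There is a number $\ell$ such that, for all $V$ in a neighbourhood of $0$ in the Lie algebra of $\mathcal G$,
\[
\Theta\,e^V=\psi_\ell(V)\cdots\psi_1(V),
\]
where the $\psi_i(V)$ are elementary and their data depend holomorphically on $V$.
\end{lemma}

\begin{proof}
Below, $x$ and $y$ denote continuous functions on $\A$, holomorphic in the interior, with values in $\C$ and in $\mathcal A$ respectively. The maps $\exp(x\nu_j)$ are elementary. If $X\in\mathcal X$ belongs to the eigenvalue $r\neq0$ of $\ad\nu_j$, then
\[
\exp(y\lambda X)=(b\,2^{\nu_j}b^{-1})\,2^{-\nu_j},\qquad b=\exp\big((1-2^r)^{-1}y\lambda X\big),
\]
is a product of two elementary maps. By conjugation, so is $\exp(yZ)$ for every $Z$ in the finite set
\[
\mathcal Z=\{\Ad(e^{c\lambda X'})\lambda X:\ X,X'\in\mathcal X,\ c=0,1,2,3,4\}.
\]
Since $(\ad X')^5=0$, the expression $\Ad(e^{c\lambda X'})\lambda X$ is a polynomial in $c$ of degree at most four. Hence $\lambda X$ and $\lambda^2[X',X]$ are constant linear combinations of elements of $\mathcal Z$. By \eqref{eq:h} and the choice of $\Delta$, the map
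\[
(x_j,y_Z)\mapsto\sum_jx_j\nu_j+\sum_Zy_ZZ
\]
onto the Lie algebra of $\mathcal G$ has a bounded linear right inverse.

Compose this right inverse with $(x_j,y_Z)\mapsto\prod_j\exp(x_j\nu_j)\prod_Z\exp(y_ZZ)$. The composition has differential equal to the identity at $0$. By the inverse function theorem, $e^V$ is, for small $V$, a product of a fixed number of elementary maps with data holomorphic in $V$. In particular the elementary maps generate an open subgroup of $\mathcal G$. This subgroup contains the identity component, and hence $\Theta$.
\end{proof}

\subsection{Proof of Step 2}

\begin{lemma}\label{lem:bridge}
Let $\psi$ be elementary and $1-\varepsilon<r'<r''<1+\varepsilon$. For all large $N$ there is an $\HH_L$-valued map $B_N$ on $r'\leq|z|\leq r''$, smooth outside a finite set, with the following properties.

(1) $B_N=e$ near $|z|=r'$, and $B_N=\psi$ near $|z|=r''$.

(2) Near the finite set, $B_N$ is meromorphic and $\xi.B_N$ has at most simple poles.

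(3) $B_N^{-1}\db B_N$ tends to $0$ uniformly as $N\to\infty$.

\noindent If the data of $\psi$ depend holomorphically on a parameter, then so does $B_N^{-1}\db B_N$, and the statements hold locally uniformly in the parameter.
\end{lemma}

\begin{proof}
Let $\psi=au^\mu a^{-1}$ and $\xi.a=\zeta\,dz$. The coefficient of $\lambda^{-1}$ in $\zeta$ is $\Ad(k_j)^{-1}\Phi$, to which $\mu=\mu_j$ is adapted. So $\zeta_{[\pm2]}$ takes values in $\fh_{[\pm2]}$. This space lies in $\fh_L$, since $\fk_{[\pm2]}\subset[\mu,\fk]\subset\fl$.

Let $r=(r'+r'')/2$ and put
\[
v=(z/r)^N,\qquad t=\frac{1+uv}{1+v}.
\]
As $N\to\infty$, we have $t\to1$ on $|z|<r$ and $t\to u$ on $|z|>r$, locally uniformly. The zeros of the numerator and of the denominator approach the circle $|z|=r$. They are simple for large $N$, because at a zero of $1+uv$ its derivative equals $-N/z-u'/u$. Common zeros cancel. A direct computation gives
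\[
\frac1{t'}=\frac{z(1-u)}{Nu+zu'}\ \hbox{ at the zeros of }t,\qquad
\frac1{(t^{-1})'}=\frac{z(u-1)}{N}\ \hbox{ at the poles of }t .
\]
On $r'\le|z|\le r''$ define the holomorphic maps
\[
Y_+=-\frac{z(1-u)}{Nu+zu'}\,\zeta_{[2]},\qquad Y_-=-\frac{z(u-1)}{N}\,\zeta_{[-2]} .
\]
Both are $O(1/N)$. The sum of the eigenspaces of $\ad\mu$ in $\fh_L$ for the eigenvalues $-2,0,2$ is a closed subalgebra. By the inverse function theorem we can therefore write
\begin{equation}\label{eq:cell}
e^{-Y_-}e^{Y_+}=e^{W_+}e^{W_0}e^{W_-},
\end{equation}
where $W_+,W_0,W_-$ are holomorphic, of size $O(1/N)$, and belong to the eigenvalues $2,0,-2$.

By \eqref{eq:cell}, $e^{Y_+}e^{-W_-}=e^{Y_-}e^{W_+}e^{W_0}$. Multiply this identity on the left and on the right by $(\sqrt t\,)^\mu$, for a local branch of the root. We obtain two expressions for one single-valued map:
\begin{equation}\label{eq:hN}
h_N:=e^{tY_+}\,t^\mu\,e^{-tW_-}=e^{t^{-1}Y_-}\,t^\mu\,e^{t^{-1}W_+}e^{W_0}.
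\end{equation}
At a zero of $t$, the first expression and Lemma \ref{lem:local} show that $(\xi.a).h_N$ has at most a simple pole. At a pole of $t$ the same follows from the second expression, by Lemma \ref{lem:local} applied to $t^{-1}$ and $-\mu$. Elsewhere $h_N$ is holomorphic.

Fix collars of the two boundary circles, disjoint from $|z|=r$. On the inner collar $h_N=e^{Z_N}$, and on the outer one $h_N=u^\mu e^{Z_N}$, where $Z_N$ is holomorphic and tends to $0$ uniformly. Let $\theta$ be a cut-off function which is $0$ near the boundary circles and $1$ on a neighbourhood of the complement of the collars. Replace $Z_N$ by $\theta Z_N$, and call the resulting map $\tilde h_N$. Then $B_N=a\tilde h_Na^{-1}$ satisfies (1) and (2), and
\[
B_N^{-1}\db B_N=\Ad(a)Z_N\,\db\theta .
\]
This proves (3). The last assertion is clear from the formulas, since this form is supported in the fixed collars.
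\end{proof}

\subsection{Proof of Step 3}

For a smooth section $s$, locally equal to $s'h$ with $s'$ holomorphic, we call $A_s=h^{-1}\db h$ its \emph{defect}. It is a well-defined $\fh_L$-valued $(0,1)$-form.

Let $\Pi$ be the harmonic projection on $(0,1)$-forms of $M$, and let $\mathcal T$ be the solution operator of Hodge theory, so that $\db\mathcal TA=A-\Pi A$. The kernel of $\mathcal T$ is $O(1/\mathrm{dist})$. Hence both operators act boundedly on continuous $\fh_L$-valued forms with the supremum norm. Put $\mathbb H=H^{0,1}(M)\otimes\fh_L$.

For small $A$, the equation $w=-\mathcal T(\vartheta(\ad w)A)$ has a unique small solution $w(A)$. It is holomorphic in $A$ and of size $O(\|A\|)$. Define
\begin{equation}\label{eq:ob}
\mathrm{ob}(A)=\Pi\big(\vartheta(\ad w(A))A\big)=\Pi A+O(\|A\|^2)\in\mathbb H .
\end{equation}
If $A$ is smooth and $\mathrm{ob}(A)=0$, then $w(A)$ solves \eqref{eq:dbar} weakly, and is smooth by elliptic regularity.

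Fix radii $1-\varepsilon<r_0<\dots<r_\ell<1+\varepsilon$. Let $\theta$ be a smooth function on $M$ which equals $1$ near $\{|z|\le r_\ell\}$ and has support in $\{|z|<1+\varepsilon\}$.

As $x$ runs through the Laurent polynomials in $z$, the forms $\Pi(x\db\theta)$ span $H^{0,1}(M)$. Indeed, if a holomorphic one-form $\omega$ annihilates them, then $\oint_{|z|=1}x\omega=0$ for all $x$ by Stokes' theorem, and so $\omega=0$. Hence there is a bounded linear map $c\mapsto V_c$ from $\mathbb H$ to the Lie algebra of $\mathcal G$ with
\[
\Pi(V_c\,\db\theta)=c .
\]

For small $c$ write $\Theta e^{V_c}=\psi_\ell\cdots\psi_1$ as in Lemma \ref{lem:factor}. Let $B_{N,i}$ be the map which Lemma \ref{lem:bridge} provides for $\psi_i$ on $r_{i-1}\leq|z|\leq r_i$. Define
\[
s_{N,c}=\begin{cases}
s_0&\hbox{on } |z|\le r_0,\\
s_0\,B_{N,i}\,\psi_{i-1}\cdots\psi_1&\hbox{on } r_{i-1}\leq|z|\leq r_i,\\
s_\infty\exp(\theta V_c)&\hbox{on the rest of } M.
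\end{cases}
\]
These formulas agree near the dividing circles. So $s_{N,c}$ is smooth outside a finite subset $S$ of $U$. Near $S$ it is meromorphic, and its potential has at most simple poles. Its defect extends by zero across $S$ and has the form
\[
A_{N,c}=V_c\,\db\theta+E_N(c),
\]
where $E_N$ is holomorphic in $c$ and tends to $0$ uniformly on a fixed ball about $c=0$.

By \eqref{eq:ob}, $\mathrm{ob}(A_{N,c})=c+Q_N(c)$, where $Q_N$ is holomorphic and
\[
\|Q_N(c)\|\le\mathrm{const}\cdot\big(\|E_N(c)\|+\|c\|^2\big).
\]
Choose first $\delta$ small and then $N$ large, so that $\|Q_N\|\le\delta/8$ on $\|c\|<\delta$. By the Cauchy estimates, $-Q_N$ is a contraction of the closed ball of radius $\delta/2$. For its fixed point $c$ we have $\mathrm{ob}(A_{N,c})=0$. If $M=S^2$, then $\mathbb H=0$ and it is enough to take $N$ large.

Let $w=w(A_{N,c})$ and $s=s_{N,c}\,e^w$. By \eqref{eq:dbar}, $s$ is holomorphic outside $S$. Near $S$ the defect $A_{N,c}$ vanishes, so $w$ is holomorphic there and does not change the orders of the poles. This proves the claim.\qed

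\section{Proof of Theorem \ref{thm:main}}

It remains to arrange the hypotheses of the claim. In the adjoint group, $\HH$ and $P$ split into products along the irreducible factors of $(\fg,\fk)$, and potentials add. So we may assume that $(\fg,\fk)$ is irreducible. Except in Section \ref{sec:G2} we take $L=K^\C$.

\subsection{Changing the topological type}\label{sec:top}

Let $p\in U$, let $z$ be a coordinate centred at $p$, and let $\mu$ be small. Suppose that $s_0$ is a holomorphic section near $p$ for which $\Phi(p)_{[2]}=0$. Take $Y$ as in Lemma \ref{lem:local} with $t=z$, and change the bundle at $p$ by declaring $s_0e^{zY}z^\mu$ to be holomorphic. We call this a \emph{modification of type} $\mu$.

The new pair has the same meromorphic sections as the old one, and at most a simple pole at $p$. Its topological type in $\pi_1(\HH)=\pi_1(K^\C)$ differs from the old one by the class of $\mu$, up to a universal sign. After each modification we remove $p$ from $U$.

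The map $X_*(T)\to\pi_1(K^\C)$ is onto. So finitely many modifications achieve (A), provided that the following holds:

\medskip
(C) $X_*(T)$ is generated by a set $\mathcal M=-\mathcal M$ of small cocharacters such that, for all $\mu\in\mathcal M$ and $\Phi\in\fp$, some $K^\C$-conjugate of $\Phi$ has vanishing $[2]$-component.

\medskip
If double poles are allowed, we use $s_0z^\mu$ instead, and the condition on $\Phi$ is not needed.

\subsection{The types $A,B,C,D,E_6,E_7$, and Willmore surfaces}

Let $\Sigma$ be of one of these types, and let $\mathcal M$ be the set of nonzero minuscule elements of $X_*(T)$. It is not empty, and it represents every nonzero class of the coweight lattice modulo the coroot lattice.

If $\mu\in\mathcal M$ is dominant and $\beta$ is the highest root, then $\mu-s_\beta\mu=\beta^\vee$. The coroots of the long roots are all conjugate to $\beta^\vee$, and they generate the coroot lattice. So $\mathcal M$ generates $X_*(T)$, and (C) holds.

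The conjugates of the elements of $\mathcal M$ are adapted to every $\Phi$. They span an ideal containing the Lie algebra of $T$, that is, all of $\fk$. So (B) holds.

\begin{proof}[Proof of Corollary \ref{cor:willmore}]
The conformal Gauss map of $y$ is harmonic \cite{DW1}. It satisfies \eqref{eq:equiv} for the group $\Gamma$ of all lifts of elements of $\Gamma_0$ to $\tilde M_0$.

The standard maximal torus of $SO(4,\C)\times SO(n,\C)$ is maximal in $SO(n+4,\C)$. Its cocharacter lattice is generated by minuscule elements $\pm\epsilon_i$ with eigenvalues $1,-1,0,\dots,0$ on $\C^{n+4}$. So the argument above works in $SO(n+4,\C)$, using only conjugates of these elements.

All the corrections $Y$ and $Y_\pm$ now vanish, and the poles created in the different steps are distinct. Near each of them, $s=s'z^\mu h$ with $s'$ and $h$ holomorphic, for a suitable coordinate $z$ and a conjugate $\mu$ of some $\pm\epsilon_i$. Hence $C$ has a simple pole. For each $\lambda$ the residue of $\eta$ is conjugate to an element of $\mu+\fg_{[1]}=\Ad(\exp\fg_{[1]})\mu$.
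\end{proof}

\subsection{The types $G_2,F_4,E_8$, except $G_2/SO(4)$}

Here $\fk$ is semisimple, and $X_*(T)$ is the coroot lattice. It is generated by the set $\mathcal M$ of coroots $\beta^\vee$ of long roots $\beta\in\Sigma$. These are small, and for $\mu=\beta^\vee$ the spaces $\fg_{[\pm2]}$ are the weight spaces of $\pm\beta$. In particular $\dim\fp_{[\pm2]}\le1$. Let $\langle\,,\rangle$ be the Killing form.

We first check (C). If $\fp_{[-2]}=0$ there is nothing to show. Otherwise let $\fp_{[-2]}=\C e$. This line is preserved by a parabolic subgroup of $K^\C$, so its orbit in $\mathbb P(\fp)$ is a projective variety. The orbit is not a point, since $K^\C$ has no nontrivial characters. Hence it meets the hyperplane $\Phi^\perp$. So some conjugate of $\Phi$ is orthogonal to $e$, which means that its $[2]$-component vanishes.

Next we check (B). Suppose first that $\fg$ is simple. The pairs are
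\[
(F_4,B_4),\ (F_4,C_3+A_1),\ (E_6,F_4),\ (E_6,C_4),\ (E_8,D_8),\ (E_8,E_7+A_1).
\]
Each simple ideal of $\fk$ has a root $\beta$ which is long in $\Sigma$. This is clear for $E_8$ and for ideals with two root lengths, and the ideal $A_1$ in $F_4$ belongs to the highest root. The weight space of $\beta$ in $\fg$ is one-dimensional and lies in $\fk$. So $\fp_{[\pm2]}=0$ for $\mu=\beta^\vee$. All conjugates of $\mu$ are therefore adapted to every $\Phi$, and they span the given ideal. This proves (B).

Now let $\fg=\fs\oplus\fs$ with $\fs=G_2,F_4$ or $E_8$, and identify $\fk$ and $\fp$ with $\fs$. We may assume $\Phi\neq0$. Let $X\subset\mathbb P(\fs)$ be the orbit of the highest root line. The highest root is a fundamental weight, so the Picard group of $X$ is generated by $\mathcal O(1)$. Hence the hyperplane section $X_\Phi=X\cap\mathbb P(\Phi^\perp)$ is reduced and irreducible.

If a linear form vanishes on $X_\Phi$, its quotient by $\langle\Phi,\cdot\rangle$ is regular on $X$, hence constant. Since $X$ spans $\fs$, it follows that $X_\Phi$ spans $\Phi^\perp$. The Killing form does not vanish identically on $\Phi^\perp$. So the pairs $([e],[e'])$ with $\langle e,e'\rangle\ne0$ are dense in $X_\Phi\times X_\Phi$.

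By the Bruhat decomposition, such a pair is conjugate to the pair of the highest and the lowest root line. Thus the bracket $[e,e']$ is a nonzero multiple of a conjugate $\mu$ of $\beta^\vee$, whose $[\pm2]$-spaces in $\fs$ are $\C e$ and $\C e'$. This $\mu$ is adapted to $\Phi$. Consequently the span of the adapted cocharacters contains $[\Phi^\perp,\Phi^\perp]$.

Suppose $\Psi\neq0$ is orthogonal to $[\Phi^\perp,\Phi^\perp]$. The skew form $\langle\Psi,[\cdot,\cdot]\rangle$ then vanishes on a hyperplane, so its rank is at most two. But this rank is the dimension of the adjoint orbit of $\Psi$, which is at least six. This contradiction proves (B).

\subsection{The space $G_2/SO(4)$}\label{sec:G2}

Here $K^\C=(SL_2\times SL_2)/\{\pm1\}$ and $\fp=S^3\C^2\otimes\C^2$. Let $L\cong SL_2$ be the second factor, so that $K^\C/L=PGL_2$. Clearly $[\fl,\fp]=\fp$. The coroots of $L$ are small and have eigenvalues $\pm1$ on $\fp$. So (B) holds. As $L$ is simply connected, (A) will hold once the $PGL_2$-bundle induced by $P$ is holomorphically trivial.

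Let $\mu$ be the cocharacter which equals $\mathrm{diag}(t^{1/2},t^{-1/2})$ in both factors. It is small, $\fk_{[2]}=0$, and $\fp_{[2]}$ is spanned by $e_1^3\otimes e_1$. Given $\Phi$, let $e_1^3\otimes v$ be its component in $e_1^3\otimes\C^2$. An element of $L$ moves $v$ into $\C e_2$, and thus achieves $\Phi_{[2]}=0$. So at any point of $U$, and for any local frame of the $PGL_2$-bundle, there is a modification of type $\mu$ which changes this frame by $\mathrm{diag}(z,1)$.

Write the $PGL_2$-bundle as $\mathbb P(E)$. Choose $p\in U$ and a disc $U'$ about $p$ with closure in $U$. The bundle $E$ has a holomorphic frame over $M\setminus\{p\}$. By Runge's theorem this frame can be approximated on $M\setminus U'$ by two global sections of $E(kp)$, where $k$ is so large that $E(kp)$ is globally generated. By Bertini's theorem we can perturb the two sections so that their determinant has only simple zeros. These zeros lie in $U'$.

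Near each zero the two sections arise from a local frame by multiplication with $\mathrm{diag}(z,1)$ and an invertible holomorphic matrix. The corresponding modifications of type $\mu$ therefore make the $PGL_2$-bundle trivial. This gives (A).

\subsection{The type $BC_m$}

For the exceptional pair, $K^\C=SO(2m+1,\C)$. The lattice $X_*(T)$ is generated by the standard cocharacters $\pm\epsilon_i$. They are small, and their conjugates span $\fk$. By Section \ref{sec:top} we achieve (A) at the cost of double poles, and the second assertion of the claim applies.

In every case the claim now yields a meromorphic section $s$ over $M$. Its potential has at most simple poles at the branch points, and all its other poles lie in the original set $U$. These poles are simple if there is no exceptional factor, and at most double otherwise. Pulling $s$ back to $\tilde M$ proves Theorem \ref{thm:main}.\qed

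\end{document}
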